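\documentclass[a4paper,amsfonts,amssymb,amsmath,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Minkowski and de Sitter Branes with a Time-Dependent Bulk:\\ Rigidity and Fine-Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a time-dependent 4+1-dimensional bulk can keep an orbifold 3-brane of positive tension flat without fine-tuning. We allow the most general metric with flat, homogeneous and isotropic spatial sections, and any bulk matter that obeys the null energy condition. If the brane is Minkowski space, there is no naked singularity, and one sectional curvature obeys a weak growth bound, we prove that the whole bulk visible from the brane is static and Poincar\'e invariant. A horizon, even a dynamical one, can shield a flat brane only for an explicitly bounded time. For a broad class of ghost-free $k$-essence actions and for the Cuscuton, it follows that a regular Minkowski brane exists only for a set of vacuum energies of measure zero. Under uniform bounds on the fields, the same holds for branes whose Hubble rate merely tends to zero. De Sitter branes are not rigid: we give exact Cuscuton solutions with a de Sitter brane and a bulk of bounded curvature that breaks the de Sitter symmetry.
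\end{abstract}

\maketitle

\section{Introduction and Outline}\label{sec:intro}

An extra dimension offers a way around Weinberg's argument \cite{Weinberg} against adjustment of the cosmological constant, because the vacuum energy of a 3-brane may curve the bulk and leave the brane flat. The first models of this kind \cite{ADKS,KSS} have naked singularities, and a series of no-go theorems explains why. For a canonical bulk scalar, self-tuning with localized gravity implies a singularity \cite{CEGH}. Shift-symmetric non-canonical actions avoid it only at the price of ghosts or tachyons \cite{FNZ,FKL}. For arbitrary matter obeying the null energy condition (NEC), Cline and Firouzjahi \cite{CF} showed that no horizon can hide the singularity. Koroteev and Libanov \cite{KL} showed that a non-singular bulk must share the Lorentz symmetry of the brane.

All these theorems assume a static bulk. The time-dependent case was left open in \cite{KL}, with the suggestion that the outcome might be very different. In four dimensions, a time-dependent scalar on a flat metric does evade Weinberg's argument \cite{Fab}. In five dimensions, particular time-dependent solutions and approximations have been studied \cite{HLZ,BCG,Amariti}, and averaged forms of the NEC have been used to constrain acceleration in time-dependent compactifications \cite{SW}.

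Seitz \cite{Seitz}, examining the Cuscuton model of Lacombe and Mukohyama \cite{LM}, proposed to impose maximal symmetry on the brane alone. He found de Sitter solutions at the point $X=0$ of power-law $k$-essence actions and concluded that a Minkowski brane still needs fine-tuning. His argument uses a metric with a single free function and solves the equations only at the brane. As he notes, it gives no information about the bulk.

Here we treat the general cosmological metric in the bulk, without assuming that the time dependence is slow or small. Section~\ref{sec:model} states the assumptions. In Section~\ref{sec:identity} we derive an integral identity on causal triangles, which gives the time-dependent counterpart of \cite{CF} (Theorem~\ref{thm:horizon}). Section~\ref{sec:rigid} contains the main result, the time-dependent counterpart of \cite{KL}: Poincar\'e symmetry of the brane forces Poincar\'e symmetry of the bulk (Theorem~\ref{thm:rigid}). In Section~\ref{sec:tuning} we deduce that fine-tuning is necessary for a class of actions $P(X,\phi)$ much larger than that of \cite{Seitz} (Theorem~\ref{thm:tuning}), and that relaxation to $H=0$ does not avoid it. Section~\ref{sec:dS} shows, by an exact solution, that de Sitter branes behave differently.

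\section{The Model}\label{sec:model}

We consider five-dimensional Einstein gravity, $G_{MN}=T_{MN}$, with signature $(-++++)$ and $\kappa_5=1$. The brane sits at an orbifold fixed point, so we describe only one side of it. Its total energy density and pressure, tension included, are $\rho$ and $p$. The bulk matter is arbitrary until Section~\ref{sec:tuning}. The only symmetry imposed on the bulk is invariance under translations and rotations of three spatial coordinates $\vec x$.

Let the induced metric be $-dt^2+d\vec x^{\,2}$. We call a bulk point \emph{visible} if it can both receive a signal from the brane and send one to it. We label it by the time $u$ at which a radial light ray must leave the brane to reach it, and the time $v$ at which the reflected ray returns. The general metric of the visible region is then
\begin{equation}\label{metric}
ds^2=\frac{1}{z^2(u,v)}\left(\hat g+d\vec x^{\,2}\right),\qquad \hat g=-e^{2\omega(u,v)}du\,dv,\qquad u\le v .
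\end{equation}
Subscripts $u,v$ on scalar functions denote partial derivatives. On the brane $u=v=t$, the induced metric and the Israel conditions \cite{Israel} give
\begin{equation}\label{junction}
z=1,\qquad \omega=0,\qquad z_v=-z_u=\frac{\rho}{12},\qquad \omega_v=-\omega_u=\frac{\rho+p}{4}.
\end{equation}
Two invariants will be used throughout:
\begin{equation}
\Sigma=z^{-3},\qquad k^2=\hat g^{ab}\partial_az\,\partial_bz=-4e^{-2\omega}z_uz_v .
\end{equation}
The first is the volume density of the spatial sections. The sectional curvature of the metric \eqref{metric} in the $(x^1,x^2)$ plane is $-k^2$. In the Randall--Sundrum (RS) solution \cite{RS}, $k$ is the inverse AdS radius.

We will refer to three assumptions.
\begin{itemize}
\item[(N)] \emph{Energy conditions.} The bulk obeys the NEC. On the brane, $\rho+p\ge0$ and $\rho\ge 6k_0$ for some constant $k_0>0$.
\item[(R)] \emph{No naked singularity.} For any two brane times $t_1<t_2$, the entire causal triangle
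\[
\Delta(t_1,t_2)=\{t_1\le u\le v\le t_2\}
\]
belongs to the bulk, and the metric is $C^3$ on it.
\item[(C)] \emph{Curvature growth.} In the visible region $k\le k_0e^{\gamma(\Sigma)}$, where $\gamma\ge0$ is non-increasing and $I\equiv\int_0^1\gamma\,d\Sigma<\infty$.
\end{itemize}
Assumption (R) also excludes a second brane, but it allows singularities on or behind horizons. Assumption (C) holds if the curvature is bounded. It also holds if $k$ is bounded by a power of $z$, or even by a multiple of $\exp(z^{3-\epsilon})$.

To write out the NEC, note that the Ricci tensor of \eqref{metric} equals, up to a multiple of the metric, the two-dimensional tensor
\begin{equation}\label{Edef}
E_{ab}=\hat R_{ab}+\frac3z\hat\nabla_a\hat\nabla_bz .
\end{equation}
Every causal vector $W$ of $\hat g$ can be completed to a five-dimensional null vector by adding a component along $\vec x$. The NEC is therefore
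\begin{equation}\label{nec}
E(W,W)\ge0\qquad\text{for all causal }W .
\end{equation}
The components of $E$ are
\begin{equation}\label{Ecomp}
E_{uu}=\frac3z(z_{uu}-2\omega_uz_u),\qquad E_{vv}=\frac3z(z_{vv}-2\omega_vz_v),\qquad E_{uv}=-2\omega_{uv}+\frac3z z_{uv}.
\end{equation}

\section{An Integral Identity and the Role of Horizons}\label{sec:identity}

In this section we assume only (N) and (R). Define
\begin{equation}
k_+=2e^{-2\omega}z_v,\qquad k_-=-2e^{-2\omega}z_u .
\end{equation}
Both equal $\rho/6$ on the brane, and by \eqref{Ecomp}
\begin{equation}\label{ray}
E_{vv}=\frac{3e^{2\omega}}{2z}\,\partial_vk_+\ge0,\qquad E_{uu}=-\frac{3e^{2\omega}}{2z}\,\partial_uk_-\ge0 .
\end{equation}
Each of them thus increases along its light ray as one moves away from the brane, as in the holographic $c$-theorem \cite{FGPW}. Hence $k_\pm\ge k_0$ and $z_u<0<z_v$. In particular $k^2=e^{2\omega}k_+k_-$ is positive, and we can set
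\begin{equation}\label{ab}
\alpha=\ln\frac{k}{k_+},\qquad\beta=\ln\frac{k}{k_-}.
\end{equation}
These functions vanish on the brane and satisfy
\begin{equation}\label{rel}
\alpha,\beta\le\ln\frac{k}{k_0},\qquad\alpha+\beta=2\omega,\qquad z_u=-\tfrac12ke^{\alpha},\qquad z_v=\tfrac12ke^{\beta}.
\end{equation}
The vectors
\begin{equation}
U=e^{-\alpha}\partial_u+e^{-\beta}\partial_v,\qquad n=-e^{-\alpha}\partial_u+e^{-\beta}\partial_v
\end{equation}
form an orthonormal frame of $\hat g$, with $U(z)=0$ and $\hat\nabla z=kn$. So $U$ points along the Kodama vector \cite{Kodama}. It will take the place of the Killing vector of the static theory.

The key fact is that $\Sigma E(U,U)$ is a total divergence, with no remainder from the time dependence. From \eqref{ray} and $e^{\alpha-\beta}=-z_u/z_v$ we get
\begin{align}
e^{2\omega}E(U,U)&=e^{\beta-\alpha}E_{uu}+e^{\alpha-\beta}E_{vv}+2E_{uv}\nonumber\\
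&=-\frac{3z_v}{z}\partial_u\ln k_--\frac{3z_u}{z}\partial_v\ln k_+-2(\alpha+\beta)_{uv}+\frac{6z_{uv}}z .\label{EUU}
\end{align}
Differentiating \eqref{rel} gives two expressions for the mixed derivative,
\begin{equation}\label{zuv}
z_{uv}=z_v\,\partial_u(\ln k+\beta)=z_u\,\partial_v(\ln k+\alpha).
\end{equation}
Inserting their average turns \eqref{EUU} into $6(z_v\beta_u+z_u\alpha_v)/z-2(\alpha+\beta)_{uv}$. After multiplication by $\Sigma/2$ this reads
\begin{equation}\label{div}
-\partial_u(\Sigma\alpha_v)-\partial_v(\Sigma\beta_u)=\mu,\qquad \mu\equiv\tfrac12\Sigma e^{2\omega}E(U,U)\ge0 .
\end{equation}
For a static metric, \eqref{div} reduces to the equation integrated in \cite{CF}. Since $\beta$ vanishes along the brane, we have there
\begin{equation}\label{bdry}
\alpha_v-\beta_u=\alpha_v+\beta_v=2\omega_v=\tfrac12(\rho+p).
\end{equation}
Integrating \eqref{div} over the triangle with tip $(u,v)$ therefore yields
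\begin{equation}\label{master}
A+B=M(u,v)\equiv\int_{\Delta(u,v)}\mu\,du'dv'+\frac12\int_u^v(\rho+p)\,dt\ \ge0 ,
\end{equation}
where $A$ and $B$ are integrals along the two null sides:
\begin{align}
A&=\int_u^v\Sigma\alpha_v\,dv'=\Sigma\alpha+\int_\Sigma^1\alpha\,d\Sigma'&&(u\text{ fixed}),\label{A}\\
B&=-\int_u^v\Sigma\beta_u\,du'=\Sigma\beta+\int_\Sigma^1\beta\,d\Sigma'&&(v\text{ fixed}).\label{B}
\end{align}
In the second forms we integrated by parts and used $\Sigma$ as the parameter along each ray. Note that $M$ cannot decrease when the triangle is enlarged.

\begin{theorem}\label{thm:horizon}
Let the brane be flat for $t_1\le t\le t_2$, and let (N) and (R) hold on this interval. If $k\le k_1$ on $\Delta(t_1,t_2)$, and $Z=z(t_1,t_2)$, then
\begin{equation}\label{life}
t_2-t_1\le\frac{2}{k_0}\int_1^Z\left(\frac{k_1}{k_0}\right)^{2(z^3-1)}dz .
\end{equation}
In particular, a brane that stays flat forever cannot be shielded by a future event horizon of non-zero area density outside which $k$ is bounded.
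\end{theorem}

\begin{proof}
We have $\alpha,\beta\le\ln(k_1/k_0)$. At any point of the triangle, \eqref{master}--\eqref{B} then give
\[
\Sigma(\alpha+\beta)\ge-2(1-\Sigma)\ln(k_1/k_0).
\]
Hence $z_v=\frac12k_+e^{\alpha+\beta}\ge\frac12k_0(k_0/k_1)^{2(z^3-1)}$. Integration along the ray $u=t_1$ gives \eqref{life}.

The future event horizon lies at $v=\infty$. If the ray $u=t_1$ reaches it with $\Sigma>0$, then $Z$ stays bounded as $t_2\to\infty$. This contradicts \eqref{life}.
\end{proof}

The RS solution, for which $k_1=k_0$, saturates \eqref{life}.

\section{Poincar\'e Symmetry from the Brane to the Bulk}\label{sec:rigid}

\begin{theorem}\label{thm:rigid}
Let the brane be flat for all $t\in\mathbb R$, and assume (N), (R) and (C). Then $\rho=-p$ is constant, and the visible bulk is
\begin{equation}\label{warped}
ds^2=\frac{-dt^2+d\vec x^{\,2}+dw^2}{z^2(w)},\qquad t=\frac{u+v}2,\qquad w=\frac{v-u}{2}\in[0,\infty).
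\end{equation}
\end{theorem}

The proof has three steps. First we show that $M$ is bounded, so that $\mu$ is small on average over long times. The NEC then forces $k$ to vary slowly on average, which bounds the time averages of $A$ and $B$ from above by arbitrarily small numbers. This gives $M=0$, and \eqref{warped} follows.

\subsection{Uniform bounds}

By \eqref{rel} and (C), $\alpha,\beta\le\gamma(\Sigma)$. Since $\gamma$ is non-increasing, $\Sigma\gamma(\Sigma)\le\int_0^\Sigma\gamma\,d\Sigma'$. So \eqref{A} and \eqref{B} give $A,B\le I$, and with $A+B=M\ge0$ we obtain
\begin{equation}\label{bounds}
|A|,|B|\le I,\qquad 0\le M\le2I .
\end{equation}
Then $\Sigma\alpha=A-\int_\Sigma^1\alpha\,d\Sigma'\ge-2I$, and likewise for $\beta$. Therefore
\begin{equation}\label{bounds2}
|\alpha|,|\beta|\le2Iz^3,\qquad k_0e^{-2Iz^3}\le k\le k_0e^{Iz^3}.
\end{equation}

Fix $Z>1$. From now on $C$ denotes constants that depend only on $Z$, $k_0$ and $I$. On the slab $z\le Z$, the quantities $k$, $k_\pm$, $e^\alpha$, $e^\beta$, $z_v$ and $-z_u$ all lie between $1/C$ and $C$. It follows that $v-u\le C$ on the slab, and that the measures $du\,dv$ and $du\,dz$ are comparable there. Since $Z$ is arbitrary, $z\to\infty$ along every radial light ray. Hence $(u,z)\in\mathbb R\times[1,\infty)$ are global coordinates.

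\subsection{Averages over long times}

Let a dot denote the $u$-derivative at fixed $z$, which is the vector $e^\alpha U=\partial_u+e^{\alpha-\beta}\partial_v$. Let $\partial_z=z_v^{-1}\partial_v$ be the $z$-derivative at fixed $u$. For any $u_1$ and any $T\ge1$, consider the rectangle
\[
\mathcal R=\{u_1\le u\le u_1+T,\ 1\le z\le Z\}.
\]
We claim that
\begin{equation}\label{two}
\int_{\mathcal R}E(U,U)\,du\,dz\le C,\qquad \int_{\mathcal R}(E_{uu}+E_{vv})\,du\,dz\le CT .
\end{equation}
The first bound holds because $\mathcal R$ lies inside a triangle and $M\le2I$. For the second, \eqref{ray} shows that the integral of $E_{vv}$ across the slab along a ray $u=\mathrm{const}$ is at most $C\max k_+$. The same holds for $E_{uu}$ and $k_-$ along a ray $v=\mathrm{const}$. On $\mathcal R$, both $u$ and $v$ range over intervals of length at most $T+C$. This proves \eqref{two}.

Now apply \eqref{nec} to $W=U\pm\epsilon n$ with $0<\epsilon\le1$:
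\begin{equation}
2\epsilon|E(U,n)|\le E(U,U)+\epsilon^2E(n,n).
\end{equation}
On the right,
\[
E(n,n)\le E(n,n)+E(U,U)=2\left(e^{-2\alpha}E_{uu}+e^{-2\beta}E_{vv}\right).
\]
On the left, $E(U,n)=3U(k)/z$, because $\hat R_{ab}\propto\hat g_{ab}$ and $\hat\nabla z=kn$. Choosing $\epsilon=T^{-1/2}$ and using \eqref{two}, we find
\begin{equation}\label{slow}
\int_{\mathcal R}|\dot k|\,du\,dz\le C\sqrt T .
\end{equation}

To turn this into a bound on $\alpha$, introduce the one-form $\Theta=\Sigma(\alpha_v\,dv-\beta_u\,du)$. Equation \eqref{div} says that $d\Theta=-\mu\,du\wedge dv$. In the coordinates $(u,z)$,
\[
\Theta=\Sigma\,\partial_z\alpha\,dz+j\,du,\qquad j=\Sigma\left(e^{\alpha-\beta}\alpha_v-\beta_u\right),
\]
so that $\partial_zj=\Sigma\,\partial_z\dot\alpha+\mu/z_v$. By \eqref{bdry}, $j=(\rho+p)/2$ at $z=1$. Integrating in $z$ and $u$ gives
\begin{equation}\label{Q}
Q(u,z)\equiv\int_{u_1}^uj(u',z)\,du'=A(u,z)-A(u_1,z)+\widetilde M .
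\end{equation}
Here $\widetilde M$ is the sum of the two integrals in \eqref{master}, restricted to $u_1\le u'\le u$ and $z'\le z$. Thus $0\le\widetilde M\le2I$, and $|Q|\le4I$.

On the other hand, the second equality in \eqref{zuv} is equivalent to
\begin{equation}\label{kdot}
\dot k/k=-\beta_u-e^{\alpha-\beta}\alpha_v ,
\end{equation}
while \eqref{rel} gives $k\,\partial_ze^\alpha=2e^{\alpha-\beta}\alpha_v$. The sum of these two expressions is $j/\Sigma=\dot Q/\Sigma$. Hence
\begin{equation}
\partial_ze^\alpha=\frac{\dot Q}{\Sigma k}-\frac{\dot k}{k^2}.
\end{equation}
We integrate over $u$ at fixed $z$, by parts in the first term:
\begin{equation}
\partial_z\int_{u_1}^{u_1+T}e^\alpha\,du=\left.\frac{Q}{\Sigma k}\right|_{u_1+T}+\int_{u_1}^{u_1+T}\left(\frac Q\Sigma-1\right)\frac{\dot k}{k^2}\,du .
\end{equation}
Next we integrate in $z$, starting from the brane where $e^\alpha=1$. By \eqref{slow} and $|Q|\le4I$, we get $\int e^\alpha du\le T+C\sqrt T$ for all $z\le Z$. Since $\alpha\le e^\alpha-1$,
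\begin{equation}\label{avg}
\frac1T\int_{u_1}^{u_1+T}\alpha(u,z)\,du\le\frac{C}{\sqrt T},\qquad 1\le z\le Z .
\end{equation}

\subsection{Rigidity}

By \eqref{avg}, every interval of length $T$ contains a value of $u$ for which $\int_{Z^{-3}}^1\alpha\,d\Sigma\le C/\sqrt T$. At all points of that ray with $z\ge Z$, equation \eqref{A} and $\alpha\le\gamma$ give
\begin{equation}\label{Asmall}
A\le\int_0^{Z^{-3}}\gamma\,d\Sigma+\frac{C}{\sqrt T}.
\end{equation}
Time reversal, $(u,v)\to(-v,-u)$, preserves the assumptions and exchanges $A$ with $B$. So every interval of length $T$ also contains a value of $v$ for which $B$ obeys the bound \eqref{Asmall}.

Given $t_1<t_2$, choose such values $u<t_1$ and $v>t_2$, far enough apart that $z(u,v)\ge Z$. Then
\begin{equation}
M(t_1,t_2)\le M(u,v)=A+B\le2\int_0^{Z^{-3}}\gamma\,d\Sigma+\frac{2C}{\sqrt T}.
\end{equation}
Letting first $T\to\infty$ and then $Z\to\infty$ gives $M(t_1,t_2)=0$. Hence $\rho+p=0$ and $E(U,U)=0$ everywhere.

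The NEC for $U\pm\epsilon n$ with $\epsilon\to0$ now implies $E(U,n)=0$, that is, $\dot k=0$. By \eqref{kdot}, $\beta_u=-e^{\alpha-\beta}\alpha_v$, and \eqref{div} becomes
\begin{equation}
\partial_u(\Sigma\alpha_v)-\partial_v\left(e^{\alpha-\beta}\,\Sigma\alpha_v\right)=0 .
\end{equation}
This is a homogeneous linear ordinary differential equation for $\Sigma\alpha_v$ along the integral curves of $-n$. The curve through $(u,v)$ stays in the compact triangle $\Delta(u,v)$, and $z$ decreases along it at the rate $k$, so it reaches the brane. There $2\alpha_v=\alpha_v-\beta_u=0$ by \eqref{bdry}.

Thus $\alpha_v=\beta_u=0$ everywhere. As $\alpha$ and $\beta$ vanish on the brane, they vanish identically. By \eqref{rel}, $\omega=0$ and $z_u+z_v=0$. This is \eqref{warped}, and \eqref{junction} shows that $\rho$ is constant. Theorem~\ref{thm:rigid} is proved. \qed

\medskip
Assumption (R) cannot be dropped. The planar charged AdS solutions of \cite{CEG}, with AdS radius $l$, contain a flat brane of any tension $0<\sigma<6/l$. They have
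\[
k^2=l^{-2}+\left(l^{-2}-\sigma^2/36\right)(2z^6-3z^4),
\]
and they obey (N) and (C). They are not Poincar\'e invariant, and their singularity is naked. Section~\ref{sec:dS} shows that flatness on a half-line of time is not sufficient either.

\section{$P(X,\phi)$ and the Necessity of Fine-Tuning}\label{sec:tuning}

We now specialize to the action of \cite{LM,Seitz},
\begin{equation}\label{action}
S=\int d^5x\sqrt{-g}\left(\frac R2+P(X,\phi)\right)-\int d^4x\sqrt{-g_4}\,V_0f(\phi),\qquad X=-\tfrac12(\nabla\phi)^2 .
\end{equation}
Here $V_0>0$ is the vacuum energy of the brane. The coupling $f>0$ is smooth with $f_\phi\neq0$, for example $f=e^{2\phi}$. The stress tensor is $T_{MN}=P_X\partial_M\phi\,\partial_N\phi+Pg_{MN}$. We require $P_X$ to be finite and positive wherever $\nabla\phi\ne0$. This is the no-ghost condition, and it implies the NEC.

Write $L(\phi,s)=-P(-s^2/2,\phi)$. We consider two classes of actions.
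\begin{itemize}
\item[(i)] $L$ is $C^1$ on $\mathbb R^2$ and convex in $s$, with $L_s>0$ for $s>0$. The potential $V(\phi)=L(\phi,0)$ has at most countably many critical values. The current $P_X\nabla\phi$ is taken to vanish where $\nabla\phi=0$.
\item[(ii)] The Cuscuton \cite{Cuscuton}, $L=F(\phi)|s|+V(\phi)$, with smooth $V$ and $F>0$, in its domain $X<0$.
\end{itemize}
For smooth $P$, convexity means $P_X+2XP_{XX}\ge0$, the absence of a gradient instability along the fifth dimension. The condition on $V$ holds for every analytic potential. With such a potential, class (i) contains the canonical scalar and the models $P=-F(\phi)(-X)^\nu-V$ of \cite{Seitz} with $F>0$ and $\nu>1/2$. The value $\nu=1/2$ gives class (ii).

\subsection{Minkowski solutions}

By a \emph{regular Minkowski solution} we mean a solution whose brane is flat for all time, with tension bounded away from zero, which satisfies (R) and has bounded $k$. Both the metric and the scalar may depend on time.

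\begin{theorem}\label{thm:tuning}
For each action of class (i) or (ii), the set $\mathcal N$ of values $V_0>0$ that admit a regular Minkowski solution has Lebesgue measure zero. It is countable if $f$ is analytic, $P$ is analytic for $X<0$ and, in class (i), $P_X+2XP_{XX}>0$ there.
\end{theorem}

After applying Theorem~\ref{thm:rigid}, the proof uses the superpotential method \cite{DFGK}. For a canonical scalar, it is known that regular superpotentials are exceptional and that the field may reverse direction \cite{CEGH,KNS}. We use a comparison argument that needs only convexity.

\begin{proof}
\emph{Reduction to the static equations.} By Theorem~\ref{thm:rigid}, the metric is $a^2(y)\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ with $a=1/z$ and $k=-a'/a$, where a prime is $d/dy$. Since $k$ is bounded, $y=\int dz/(zk)$ ranges over all of $[0,\infty)$. For every null vector $\xi$ tangent to a slice of constant $y$, the Einstein equations give $P_X(\xi\cdot\nabla\phi)^2=0$. Hence $\phi=\phi(y)$.

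With $s=\phi'$ and $\pi=L_s$, the field equations and junction conditions are \cite{LM}
\begin{gather}
6k^2=s\pi-L,\qquad 3k'=s\pi,\qquad\pi'=4k\pi+L_\phi,\label{static}\\
6k=V_0f,\qquad 2\pi=V_0f_\phi\qquad\text{at }y=0 .\label{staticjc}
\end{gather}
In particular $k$ is positive, non-decreasing and bounded, and $s(0)\neq0$.

Call a maximal $y$-interval on which $s\ne0$ a \emph{branch}. On a branch, $k=K(\phi)$ for a $C^1$ function $K$ with $3K_\phi=\pi$. The conditions \eqref{staticjc} say that $V_0$ is a critical value of $6K/f$, where $K$ belongs to the first branch. The critical values of a $C^1$ function of one variable have measure zero by Sard's theorem, and those of an analytic function are countable. Under the analyticity assumptions $K$ is analytic, since the first equation of \eqref{static} can then be solved analytically for $\pi$ in class (i), and for $k$ in class (ii). It is therefore enough to show that all first branches are restrictions of countably many functions $K$.

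In class (ii) the first equation of \eqref{static} gives $K=\sqrt{-V/6}$, and we are done. For class (i), label each branch by the sign of $s$ and by the value $\phi_e\in[-\infty,\infty]$ at which it ends. Note that
\begin{equation}
6k^2+V=h(\phi,s)\equiv\int_0^s\left[L_s(\phi,s)-L_s(\phi,s')\right]ds' .
\end{equation}
The function $h$ is continuous, even in $s$, non-decreasing in $|s|$, and positive for $s\ne0$. If $\phi_e$ is finite, then
\begin{equation}\label{end}
6K^2\to-V(\phi_e)\qquad\text{as }\phi\to\phi_e .
\end{equation}
Indeed, $s\to0$ at the end of a branch of finite length. On an infinite branch $s$ is integrable, so it tends to zero along a sequence, and $k$ is monotonic.

\emph{The label determines $K$.} Take two branches with the same label, from regular solutions with any values of $V_0$. At equal $\phi$, convexity gives $\pi_1s_2-L(\phi,s_2)\le\pi_1s_1-L(\phi,s_1)=6K_1^2$. Along the second solution, therefore,
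\begin{equation}
\frac{d}{dy}(K_2-K_1)=\frac13(\pi_2-\pi_1)s_2\ge2(K_1+K_2)(K_2-K_1).
\end{equation}
If $K_2>K_1$ somewhere, the difference grows at least exponentially in $y$ from there on. If the second branch is infinite, this contradicts the boundedness of $k$. If it is finite, it contradicts \eqref{end}. Exchanging the two solutions shows that $K_1=K_2$ on their common range. So each label defines a single function $K$, on the union of the ranges of its branches.

\emph{Terminal labels are countable.} Call a label terminal if $\phi_e=\pm\infty$ or $V_\phi(\phi_e)=0$. For finite $\phi_e$ we have $-V(\phi)<6K^2<-V(\phi_e)$ along the branch. So $\phi_e$ is an endpoint of a component of the open set $\{V>c\}$, where $c=V(\phi_e)$. For a terminal label, $c$ is a critical value. There are countably many of these, and each set $\{V>c\}$ has countably many components.

Every infinite branch is terminal. To see this, let $\phi_e$ be finite. Then $h\to0$ by \eqref{end}, which forces $s\to0$ and $\pi\to0$. By \eqref{static}, $\pi'\to V_\phi(\phi_e)$, and this limit must vanish because $\pi$ converges.

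\emph{All labels are countable.} A non-terminal branch ends at finite $y$ with $\pi=0$ and $\pi'=V_\phi\neq0$. The field reverses there, and a successor branch begins. On the domain of the function $K$ defined by the successor's label, $6K^2+V$ is positive, and it tends to zero at the reversal point. That point is thus the other endpoint of this domain. So the label of the successor determines the label of its predecessor.

By \eqref{end} and the growth of $k$, the successor retraces the whole range of its predecessor. At each $\phi$ it has larger $k$, hence larger $h$ and $|s|$, and $|\pi|$ at least as large. The increase of $k$ along a branch is $\frac13\int|\pi\,d\phi|$, so the successor raises $k$ by at least as much as its predecessor did. Since $k$ is bounded, a terminal branch is reached after finitely many reversals. The label of the first branch is fixed by that terminal label and the number of reversals. This leaves countably many possibilities.
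\end{proof}

For the model of \cite{LM}, where $V=-c_0e^{4\phi}$ and $f=e^{2\phi}$, the function $6K/f$ is constant. The only possible value is $V_0=\sqrt{6c_0}$. The tuning pointed out in \cite{Seitz} therefore cannot be removed by a regular time-dependent bulk.

The reduction also bears on the tuned Minkowski data of \cite{Seitz} for $\nu>1/2$, which have $X=0$ on the brane. They cannot be completed to a regular Minkowski solution with $X<0$ off the brane. Such a solution would have $\phi=\phi(y)$, so that $|\pi|\propto|s|^{2\nu-1}\to0$ at the brane, contradicting \eqref{staticjc}.

\subsection{Relaxation to $H=0$}

An adjustment mechanism only has to make the brane flat at late times. Consider then a spatially flat cosmological brane with scale factor $a(t)$ for $t\ge t_0$. It may carry matter in addition to its tension. In the coordinates $(u,v)$ defined by its proper time, write the bulk metric as $-e^{2\chi}du\,dv+r^2d\vec x^{\,2}$.

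\begin{corollary}
Assume (R) for $t\geq t_0$, and let the sectional curvature in the $(x^1,x^2)$ plane be bounded in the visible region. On each strip $v-u\le D$, let $\chi$, $\phi$, $\partial_u\ln r$ and $\partial_v\ln r$ be bounded together with all their derivatives, and let $(X,\phi)$ stay in a compact set on which $P$ is smooth and $P_X>0$. If the Hubble rate and the matter density and pressure tend to zero as $t\to\infty$, then $V_0\in\mathcal N$.
\end{corollary}

\begin{proof}
Shift $u$ and $v$ by $t_n\to\infty$, and rescale $\vec x$ so that $a(t_n)=1$. By the Arzel\`a--Ascoli theorem, a subsequence of the shifted solutions converges smoothly on compact subsets of the full half-plane $u\le v$. The limit solves the field equations and junction conditions with the same $V_0$ and no brane matter. Because the Hubble rate tends to zero, its brane is flat for all time. It satisfies (R), its $k$ is bounded, and its scalar is bounded on the brane. It is thus a regular Minkowski solution.
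\end{proof}

The original solution is allowed to contain a bulk black hole. The corollary also covers a brane that is flat in the Jordan frame $f^{1/2}g_4$, provided that $\phi$ converges on it, since the Einstein-frame Hubble rate then tends to zero.

\section{De Sitter Solutions}\label{sec:dS}

Theorem~\ref{thm:rigid} has no de Sitter analogue. To show this we use a conformally flat bulk, similar to the Stephani universes \cite{Stephani} but with a spacelike flow. For constants $m,\ell>0$ and $H,c\ge0$, let
\begin{equation}\label{sol}
ds^2=\frac{-d\eta^2+dw^2+d\vec x^{\,2}}{z^2},\qquad z=c-H\eta+mw+\frac{mw^2}{\ell-\eta},\qquad\phi=\frac{w}{\ell-\eta},
\end{equation}
in the region where $z>0$ and $0\le w<\ell-\eta$. The brane is at $w=0$. We claim that \eqref{sol} solves the equations of \eqref{action} with $f=e^{2\phi}$, $V_0=6m$ and the Cuscuton Lagrangian
\begin{equation}\label{Pex}
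P=-6m\sqrt{1-\phi^2}\,\sqrt{-2X}-V,\qquad V=6(H-m\phi^2)^2-6m^2(1+2\phi)^2 .
\end{equation}

The Einstein tensor of $z^{-2}\eta_{MN}$ is
\begin{equation}
G_{MN}=\frac3z\,\partial_M\partial_Nz+\left[6(\partial z)^2-3z\Box z\right]g_{MN},
\end{equation}
with flat contractions inside the bracket. For \eqref{sol},
\begin{gather*}
\partial_wz=m(1+2\phi),\qquad\partial_\eta z=-H+m\phi^2,\\
\partial_M\partial_Nz=2m(\ell-\eta)\,\partial_M\phi\,\partial_N\phi,\qquad\sqrt{-2X}=\frac{z\sqrt{1-\phi^2}}{\ell-\eta}.
\end{gather*}
The bracket therefore equals $P$. The coefficient of $\partial_M\phi\,\partial_N\phi$ is $6m(\ell-\eta)/z=P_X$. This verifies the Einstein equations. The scalar equation follows from the Bianchi identity, because $\nabla\phi\ne0$. On the brane $\phi=0$, and the junction conditions $\partial_wz=V_0f/6$ and $P_X\,z\,\partial_w\phi=V_0f_\phi/2$ both reduce to $V_0=6m$.

Now take $c=0$ and $H>0$. The brane, $\eta<0$, is exactly de Sitter, with scale factor $a=-1/(H\eta)$ and
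\begin{equation}
H^2=\frac{V_0^2}{36}+\frac{V(0)}{6}.
\end{equation}
This is the Hubble rate that \cite{Seitz} obtains at $X=0$. Here it holds although
\begin{equation}\label{Xdecay}
\sqrt{-2X}\,\Big|_{w=0}=\frac{H}{1+\ell Ha}
\end{equation}
is non-zero and depends on time. The five-dimensional Ricci scalar,
\[
R=\tfrac{10}3V+16m\sqrt{1-\phi^2}\,\sqrt{-2X},
\]
consequently varies along the brane. So the de Sitter isometries do not extend to the bulk.

The visible region is $0\le w<-\eta$, and it contains every causal triangle. In it $0\le\phi<1$ and $0<z/(\ell-\eta)\le H+2m$. As the Weyl tensor vanishes, all curvature components in the orthonormal frame $z\,\partial_M$ are bounded. The solution thus obeys the NEC, has positive tension, and has no naked singularity.

By \eqref{Xdecay}, the brane approaches $X=0$ at late times while remaining exactly de Sitter. This does not conflict with the growing modes found in \cite{Seitz}, whose analysis requires the parameter $\delta$ defined there to be non-zero. For \eqref{Pex} it vanishes on the brane. The couplings in \eqref{Pex} are related to $V_0$, so the example concerns symmetry and is not a self-tuning model.

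Finally, take $H=0$ and $c=1$. The brane is then flat on the half-line $\eta<\ell$. Assumptions (N), (R) and (C) hold there, yet the bulk depends on time. So Theorem~\ref{thm:rigid} does need a brane that is complete in both time directions.

\section{Summary and Outlook}

We have shown that, under (N), (R) and (C), imposing Poincar\'e symmetry on the brane alone gives nothing new: the visible bulk inherits it, whatever its matter content. A dynamical horizon can shield a flat brane only for the time \eqref{life}. For the single-scalar actions of Section~\ref{sec:tuning}, regular flat branes therefore require a vacuum energy in a set of measure zero, and so does uniformly regular relaxation to $H=0$. This proves the fine-tuning claim of \cite{Seitz} for the general cosmological metric and for a much larger class of actions. For de Sitter branes, in contrast, symmetry on the brane alone does admit new regular bulks.

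The assumptions show where an adjustment mechanism might still be found. We have not treated branes of negative tension, asymmetric branes with induced gravity \cite{CKN}, or bulks that break spatial homogeneity or isotropy. Theorem~\ref{thm:tuning} concerns a single scalar, and the corollary does not cover a scalar that runs away on the brane. It also remains open whether (C) can be removed from Theorem~\ref{thm:rigid}, and whether rigidity persists when the scale factor of the brane is only bounded above and below.

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, Rev. Mod. Phys. \textbf{61} (1989), 1.
\bibitem{ADKS} N.~Arkani-Hamed, S.~Dimopoulos, N.~Kaloper and R.~Sundrum, Phys. Lett. B \textbf{480} (2000), 193 [arXiv:hep-th/0001197].
\bibitem{KSS} S.~Kachru, M.~B.~Schulz and E.~Silverstein, Phys. Rev. D \textbf{62} (2000), 045021 [arXiv:hep-th/0001206].
\bibitem{CEGH} C.~Cs\'aki, J.~Erlich, C.~Grojean and T.~J.~Hollowood, Nucl. Phys. B \textbf{584} (2000), 359 [arXiv:hep-th/0004133].
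\bibitem{FNZ} S.~F\"orste, H.~P.~Nilles and I.~Zavala, JCAP \textbf{07} (2011), 007 [arXiv:1104.2570].
\bibitem{FKL} S.~F\"orste, J.~E.~Kim and H.~M.~Lee, arXiv:1301.4228.
\bibitem{CF} J.~M.~Cline and H.~Firouzjahi, Phys. Rev. D \textbf{65} (2002), 043501 [arXiv:hep-th/0107198].
\bibitem{KL} P.~Koroteev and M.~Libanov, JHEP \textbf{02} (2008), 104 [arXiv:0712.1136].
\bibitem{Fab} C.~Charmousis, E.~J.~Copeland, A.~Padilla and P.~M.~Saffin, Phys. Rev. Lett. \textbf{108} (2012), 051101 [arXiv:1106.2000].
\bibitem{HLZ} G.~T.~Horowitz, I.~Low and A.~Zee, arXiv:hep-th/0004206.
\bibitem{BCG} P.~Bin\'etruy, J.~M.~Cline and C.~Grojean, Phys. Lett. B \textbf{489} (2000), 403 [arXiv:hep-th/0007029].
\bibitem{Amariti} A.~Amariti, C.~Charmousis, D.~Forcella, E.~Kiritsis and F.~Nitti, arXiv:1904.02727.
\bibitem{SW} P.~J.~Steinhardt and D.~Wesley, arXiv:0811.1614.
\bibitem{Seitz} J.~Seitz, arXiv:2211.13616.
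\bibitem{LM} O.~Lacombe and S.~Mukohyama, JCAP \textbf{10} (2022), 014 [arXiv:2203.16322].
\bibitem{Israel} W.~Israel, Nuovo Cim. B \textbf{44S10} (1966), 1 [erratum: \textbf{48} (1967), 463].
\bibitem{RS} L.~Randall and R.~Sundrum, Phys. Rev. Lett. \textbf{83} (1999), 4690 [arXiv:hep-th/9906064].
\bibitem{FGPW} D.~Z.~Freedman, S.~S.~Gubser, K.~Pilch and N.~P.~Warner, Adv. Theor. Math. Phys. \textbf{3} (1999), 363 [arXiv:hep-th/9904017].
\bibitem{Kodama} H.~Kodama, Prog. Theor. Phys. \textbf{63} (1980), 1217.
\bibitem{CEG} C.~Cs\'aki, J.~Erlich and C.~Grojean, Nucl. Phys. B \textbf{604} (2001), 312 [arXiv:hep-th/0012143].
\bibitem{Cuscuton} N.~Afshordi, D.~J.~H.~Chung and G.~Geshnizjani, Phys. Rev. D \textbf{75} (2007), 083513 [arXiv:hep-th/0609150].
\bibitem{DFGK} O.~DeWolfe, D.~Z.~Freedman, S.~S.~Gubser and A.~Karch, Phys. Rev. D \textbf{62} (2000), 046008 [arXiv:hep-th/9909134].
\bibitem{KNS} E.~Kiritsis, F.~Nitti and L.~Silva Pimenta, arXiv:1611.05493.
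\bibitem{Stephani} H.~Stephani, Commun. Math. Phys. \textbf{4} (1967), 137.
\bibitem{CKN} C.~Charmousis, E.~Kiritsis and F.~Nitti, JHEP \textbf{09} (2017), 031 [arXiv:1704.05075].
\end{thebibliography}
\end{document}
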